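\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\newenvironment{dow}{\noindent\it Proof.\rm}{\hfill $\Box$\medskip}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{uw}[tw]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{A formula for the reduced measure of semilinear equations
involving Dirichlet operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-Au+g(x,u)=\mu$, where $A$ is a self-adjoint
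Dirichlet operator with a Green function, $g$ is nondecreasing in $u$
and $\mu$ is a measure. We give a pointwise formula for the reduced
measure, and hence a necessary and sufficient condition for
solvability, with no growth or convexity assumption on $g$. For a class
of operators including the Laplacian and the fractional Laplacian, and
$g$ independent of $x$, the formula becomes a one-dimensional integral
test. In particular, $-\Delta u+e^u-1=\mu\ge0$ is solvable in dimension
$N\ge2$ if and only if the upper logarithmic average $(N-2)$-density of
$\mu$ is at most $4\pi$ $\mu$-a.e. We also show that the capacitary
criterion for $g(u)=u^p$ fails for some Dirichlet operators, and we
replace it by one which holds for all of them.
\end{abstract}

\section{Introduction}

Let $A$ be a self-adjoint Dirichlet operator on $L^2(E;m)$, where $m$
is a Radon measure of full support on a locally compact separable
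metric space $E$. Suppose that $A$ has a Green function $r$, and write
$R\mu=\int_E r(\cdot,y)\,\mu(dy)$. This paper is about the equation
\begin{equation}\label{eq1.1}
-Au+g(x,u)=\mu .
\end{equation}
The function $g$ is continuous and nondecreasing in $u$ and vanishes
for $u\le0$. The datum $\mu$ belongs to the class $\BM$ of signed Borel
measures such that $R|\mu|<\infty$ $m$-a.e.

Equation (\ref{eq1.1}) may have no solution, even for $A=\Delta$ (see
B\'enilan and Brezis \cite{BB}). Brezis, Marcus and Ponce \cite{BMP}
called $\mu$ good if a solution exists. For $A=\Delta$ they proved that
there is a largest good measure $\mu^*\le\mu$, the reduced measure.
Klimsiak \cite{K1} extended their theory to Dirichlet operators. He
described the set $\GG$ of good measures by the existence of a
decomposition $\mu=w-Av$ with $w$ and $g(\cdot,v)$ suitably integrable.
Under a growth condition he also described it as the closure of the set
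of admissible measures, i.e.\ those for which $g(\cdot,R\mu)$ is
integrable. The growth condition, and even the monotonicity of $g$, were
removed in \cite{K2}.

These descriptions do not provide a test for a given measure, and they
do not compute $\mu^*$. As far as we know, $\mu^*$ has been found for
arbitrary $\mu$ only for special nonlinearities. These include powers
(Baras and Pierre \cite{BP}, and \cite{BMP}), linear terms $V(x)u$ (see
\cite{GV,K3,OP}), and $e^u-1$ in the plane (V\'azquez \cite{Va}, and
\cite{BMP}). For $-\Delta u+e^u-1=\mu$ in dimension $N\ge3$, Bartolucci,
Leoni, Orsina and Ponce \cite{BLOP} proved that
$\mu\le4\pi\mathcal H^{N-2}$ is sufficient for solvability, and Ponce
\cite{P} showed that it is not necessary. V\'eron \cite{Ve} gave
necessary conditions in terms of Orlicz capacities. Finding $\mu^*$ for
exponential nonlinearities is among the problems raised in \cite{BMP}.

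Our purpose is to compute $\mu^*$ for all $A$, $g$ and $\mu$ covered by
\cite{K1}. Let $(X,P_y)$ be the Hunt process associated with $A$ and let
$h=R\mu^+$. We prove in Theorem \ref{tw3.1} that
\begin{equation}\label{eq1.2}
\mu^*=\theta_\mu\cdot\mu^+-\mu^-,
\end{equation}
where
\begin{equation}\label{eq1.3}
\theta_\mu(y)=\sup\Big\{t\in[0,1]:
\int_{0+}\frac{g(X_s,t\,h(X_s))}{h(X_s)}\,ds<\infty\quad
P_y\mbox{-a.s.}\Big\}.
\end{equation}
Here $\int_{0+}<\infty$ means that the integral over some interval
$(0,\varepsilon)$ is finite. The right-hand side of (\ref{eq1.3})
involves only $g$, the process and the linear potential of $\mu^+$.

In Section \ref{sec4} we remove the process from the formula. For this
we assume that $g$ does not depend on $x$ and that $m$ and $r$ satisfy
standard local estimates. We also show that a positive measure is then
good if and only if it is an increasing limit of locally admissible
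measures.

Section \ref{sec5} treats $A=-(-\Delta)^\alpha$, $0<\alpha\le1$, on open
subsets of $\BR^N$, $N\ge2\alpha$. For every $g=g(u)$ we obtain
\begin{equation}\label{eq1.4}
\theta_\mu(y)=\sup\Big\{t\in[0,1]:
\int_{0+}\frac{g(tW(y,s))}{W(y,s)}\,s^{2\alpha-1}\,ds<\infty\Big\}
\quad\mu^+\mbox{-a.e.},
\end{equation}
where, with an explicit constant $b$ and any small $\rho_y>0$,
\begin{equation}\label{eq1.5}
W(y,s)=b\int_s^{\rho_y}\frac{\mu^+(B(y,\rho))}{\rho^{N-2\alpha}}\,
\frac{d\rho}{\rho}.
\end{equation}
For $A=\Delta$, $N\ge2$ and $g(u)=e^u-1$ this gives
\begin{equation}\label{eq1.6}
\begin{gathered}
\mu^*=\min\Big\{1,\frac{4\pi}{\Theta}\Big\}\cdot\mu^+-\mu^-,\\
\Theta(y)=\limsup_{s\to0}\frac1{\log(1/s)}\int_s^{\rho_y}
\frac{\mu^+(B(y,\rho))}{\omega_{N-2}\,\rho^{N-2}}\,\frac{d\rho}{\rho},
\end{gathered}
\end{equation}
where $\omega_k$ is the volume of the unit ball of $\BR^k$ and
$\omega_0=1$. The function $\Theta$ is the upper version of the
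order-two density of Bedford and Fisher \cite{BF}.

In Section \ref{sec6} we consider $g(u)=u^p$. According to
\cite[Corollary 7.7]{K1}, $\mu$ is then good if and only if $\mu^+$ is
absolutely continuous with respect to a Bessel type capacity
$\Capa_{A,p'}$. We show by an example that the ``only if'' part is false
for general Dirichlet operators. We identify the correct class of
exceptional sets, and we check that the criterion of \cite{K1} is valid
under the assumptions of Section \ref{sec4}.

Several tools come from earlier work. Points at which $\int_{0+}V(X_s)ds$
diverges govern the linear problem \cite{K3}. Their boundary analogue is
the basis of the fine trace theory of Dynkin and Kuznetsov \cite{DK}
(see also Ancona and Marcus \cite{AM}). Lemma \ref{lm3.2} is a one-sided
form of the fine limit theorem of Fatou--Na\"{\i}m--Doob type (see
\cite{Doob}). Proposition \ref{stw4.1} is in the spirit of Wolff's
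inequality \cite{HW}. It differs in that only a factor $1+\varepsilon$
is lost in the level, which is what rapidly growing $g$ require.

\section{Preliminaries}\label{sec2}

We work in the setting of \cite{K1} and refer to the numbering of its
arXiv version. The function $f$ of that paper is our $-g$. The operator
$A$ corresponds to a transient regular symmetric Dirichlet form on
$L^2(E;m)$. The resolvent kernels $R_\alpha(x,\cdot)$ of the associated
Hunt process $X$ are absolutely continuous with respect to $m$ for every
$x\in E$. The Green function $r:E\times E\to[0,\infty]$ is symmetric and
excessive in each variable. We write $Rw=R(w\cdot m)$ and
$(w,\mu)=\int w\,d\mu$. Functions vanish at the cemetery state, and a
quotient $w/h$ is set equal to $0$ where $h=0$ or $h=\infty$.

The following facts can be found in \cite{BG,FOT}. Sets of zero capacity
are polar: for every $x$, $P_x$-a.s., they are not visited at positive
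times. The process spends no time in $m$-null sets. Excessive functions
are Borel and finely continuous, and they are finite quasi everywhere
(q.e.) if they are finite $m$-a.e. For a Borel set $Z$ put
\[
T_Z=\inf\{s>0:X_s\in Z\},\qquad Z^{\reg}=\{x:P_x(T_Z=0)=1\},
\]
\[
\beta^Z_y=P_y(X_{T_Z}\in\cdot\,;\,T_Z<\infty),\qquad
P_Zw(y)=(w,\beta_y^Z),\qquad \xi P_Z=\int\beta^Z_y\,\xi(dy).
\]
Then $m(Z\setminus Z^{\reg})=0$, and $T_Z>0$ $P_y$-a.s.\ for
$y\notin Z^{\reg}$. If $Z$ is finely closed, then $\beta_y^Z$ is carried
by $Z$. Hunt's switching identity \cite[Theorem VI.1.16]{BG} states that
$R\beta^Z_y=P_Zr(\cdot,y)$. Hence for every positive measure $\xi$,
\begin{equation}\label{eq2.1}
R(\xi P_Z)=P_ZR\xi\le R\xi,\quad\mbox{with equality on }Z^{\reg}.
\end{equation}

The nonlinearity $g:E\times\BR\to[0,\infty)$ is Borel, is continuous and
nondecreasing in $u$, and vanishes for $u\le0$. As in \cite{K1}, we
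assume that each $g(\cdot,c)$ is quasi-integrable. This means that
$s\mapsto g(X_s,c)$ is locally integrable on $[0,\infty)$ $P_x$-a.s.\
for q.e.\ $x$. It is automatic if $g$ does not depend on $x$.

A solution of (\ref{eq1.1}) is a function $u$ such that
$g(\cdot,u)\cdot m\in\BM$ and $u+Rg(\cdot,u)=R\mu$ q.e. We write
$\mu=\mu_d+\mu_c$, where $\mu_d$ does not charge polar sets and $\mu_c$
is carried by a polar set. We shall use the following results.

\begin{enumerate}
\item[(K1)] Finite measures belong to $\BM$. For $\nu\in\BM^+$ there is
a Borel function $\psi>0$ such that $R\psi\le1$ and
$(R\psi,\nu)<\infty$ \cite[Proposition 3.2 and proof of Lemma 4.10]{K1}.
\item[(K2)] For $\mu\in\BM$ there is a largest good measure
$\mu^*\le\mu$. It satisfies $\mu^*\ge-\mu^-$ and $(\mu^*)_d=\mu_d$
\cite[Proposition 5.4]{K1}.
\item[(K3)] If $\mu'\in\BM$ and $\mu'\le\mu\in\GG$, then $\mu'\in\GG$.
The conditions $\mu\in\GG$, $\mu^+\in\GG$ and $\mu_c\in\GG$ are
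equivalent \cite[Proposition 5.6, Theorem 5.11]{K1}.
\item[(K4)] If $\mu\in\BM$ and $R\mu\ge0$ q.e., then $\mu_c\ge0$
\cite[Theorem 6.1]{K1}.
\item[(K5)] If $u_i$ solves (\ref{eq1.1}) with data $g_i,\mu_i$, where
$g_1\ge g_2$ and $\mu_1\le\mu_2$, then $u_1\le u_2$. Every solution
satisfies $\|g(\cdot,u)\|_{L^1(E;m)}\le|\mu|(E)$
\cite[Propositions 4.2 and 4.8]{K1}.
\item[(K6)] Let $\mu\ge0$ be finite and let $0<\psi\in L^1(E;m)$. Then
(\ref{eq1.1}) with $g$ replaced by $g\wedge n\psi$ has a solution $u_n$,
and $u_n$ decreases to the solution of (\ref{eq1.1}) with datum $\mu^*$
\cite[Theorem 2]{K2}.
\end{enumerate}

\section{Good measures and reduced measures}\label{sec3}

\begin{df}
For a Borel function $V\ge0$ we denote by $\II(V)$ the set of all
$y\in E$ such that $\int_{0+}V(X_s)\,ds<\infty$ $P_y$-a.s.
\end{df}

By Blumenthal's zero-one law, for $y\notin\II(V)$ this event has
probability zero. The first part of the next lemma uses a standard
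construction (cf.\ \cite[Lemma 5.1.5]{FOT}).

\begin{lm}\label{lm3.1}
{\rm(i)} Let $\psi>0$ and $R\psi\le1$. Then $\II(V)$ is the union of an
increasing sequence of finely open Borel sets $U_n$ such that
$R(\one_{U_n}V)\le nR\psi$ on $E$.

{\rm(ii)} Let $\nu\in\BM^+$, $h=R\nu$ and $w\cdot m\in\BM^+$. Then
$\nu$ is carried by $\II(w/h)$.
\end{lm}
\begin{dow}
(i) Put
\[
\varphi(x)=E_x\int_0^\infty e^{-\int_0^sV(X_\tau)\,d\tau}\psi(X_s)\,ds ,
\]
so that $\{\varphi>0\}=\II(V)$. Let $\varphi_k$ be defined in the same
way with $V\wedge k$ in place of $V$. Then $\varphi_k\searrow\varphi$,
and the Markov property gives
$R\psi-\varphi_k=R((V\wedge k)\varphi_k)$. Therefore $R\psi-\varphi$ is
excessive, so $\varphi$ is Borel and finely continuous. Also
$R((V\wedge k)\varphi)\le R\psi$ for all $k$, whence
$R(V\varphi)\le R\psi$. We may take $U_n=\{\varphi>1/n\}$.

(ii) By (K1) there is a strictly positive excessive function $\rho$ with
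$\int\rho w\,dm<\infty$. By symmetry,
$(R(\rho w/h),\nu)\le\int\rho w\,dm$. Hence
$\int_0^\infty(\rho w/h)(X_s)\,ds<\infty$ $P_y$-a.s.\ for $\nu$-a.e.\
$y$. Since $\rho(X_s)\to\rho(y)>0$ as $s\to0$, the assertion follows.
\end{dow}

Part (i) gives an analytic description of $\II(V)$. Namely,
$y\in\II(V)$ if and only if $\int_Ur(y,x)V(x)\,m(dx)<\infty$ for some
fine neighbourhood $U$ of $y$.

\begin{lm}\label{lm3.2}
Let $\nu_1,\nu_2\in\BM^+$ and $Z=\{R\nu_1\le R\nu_2\}$. Then
$\one_{Z^{\reg}}\cdot(\nu_1)_c\le(\nu_2)_c$.
\end{lm}
\begin{dow}
For $y\in Z^{\reg}$ the measure $\beta^Z_y$ is the unit mass at $y$, so
$\one_{Z^{\reg}}\cdot\nu_1\le\nu_1P_Z$. Since $Z$ is finely closed,
(\ref{eq2.1}) yields
\[
R(\one_{Z^{\reg}}\cdot\nu_1)\le P_ZR\nu_1\le P_ZR\nu_2\le R\nu_2 .
\]
Now apply (K4) to $\nu_2-\one_{Z^{\reg}}\cdot\nu_1$.
\end{dow}

\begin{lm}\label{lm3.3}
Let $\sigma\in\BM^+$ be carried by a finely open Borel set $U$ such that
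$\int_Ug(\cdot,R\sigma)\,dm<\infty$. Then $\sigma\in\GG$.
\end{lm}
\begin{dow}
Let $Z=E\setminus U$ and $v=R\sigma-R(\sigma P_Z)$. By (\ref{eq2.1}),
$0\le v\le R\sigma$ $m$-a.e., and $v=0$ $m$-a.e.\ on $Z$. Hence
$g(\cdot,v)\in L^1(E;m)$, and $v$ solves (\ref{eq1.1}) with the datum
\[
\sigma'=\sigma-\sigma P_Z+g(\cdot,v)\cdot m .
\]
For $y\in U$ we have $T_Z>0$ $P_y$-a.s., so $\sigma P_Z$ does not charge
polar sets. Thus $\sigma'_c=\sigma_c$, and $\sigma\in\GG$ by (K3).
\end{dow}

For $\mu\in\BM$ we put from now on
\[
\nu=\mu^+,\qquad h=R\nu,\qquad V_t=g(\cdot,th)/h,\quad t\in[0,1].
\]
The sets $\II(V_t)$ are Borel and decrease as $t$ increases. Hence the
function $\theta_\mu(y)=\sup\{t\in[0,1]:y\in\II(V_t)\}$ of (\ref{eq1.3})
is Borel.

\begin{tw}\label{tw3.1}
For every $\mu\in\BM$ we have $\mu^*=\theta_\mu\cdot\mu^+-\mu^-$. In
particular, $\mu$ is good if and only if $\mu^+$ is carried by
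$\II(V_t)$ for every $t<1$.
\end{tw}
\begin{dow}
By (K2), $\mu^*=k\cdot\nu-\mu^-$ for a Borel function $0\le k\le1$. We
have to show that $k=\theta_\mu$ $\nu$-a.e. Fix a rational $t\in(0,1)$.

Choose $\psi$ for $\nu$ as in (K1), and let $U_n$ be the sets of Lemma
\ref{lm3.1}(i) for $V_t$. Since $g(\cdot,th)=V_th$ $m$-a.e.,
\[
\int_{U_n}g(\cdot,th)\,dm=(R(\one_{U_n}V_t),\nu)\le n(R\psi,\nu)<\infty.
\]
By Lemma \ref{lm3.3}, the measure $t\one_{U_n}\cdot\nu$ is good. By
(K3), so is $t\one_{U_n}\cdot\nu-\mu^-$. The latter measure is at most
$\mu$, hence at most $\mu^*$. Thus $k\ge t$ $\nu$-a.e.\ on $\II(V_t)$.
This proves that $k\ge\theta_\mu$ $\nu$-a.e.

We turn to the opposite inequality. By (K3), $k\cdot\nu=(\mu^*)^+$ is
good. Let $u$ be the corresponding solution, and put
\[
w=g(\cdot,u),\qquad Z=\{R(k\cdot\nu)\le th+Rw\}.
\]
Lemma \ref{lm3.2} shows that $k\le t$ $\nu_c$-a.e.\ on $Z^{\reg}$. On
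$E\setminus Z$ we have, $m$-a.e., $u=R(k\cdot\nu)-Rw>th$, and therefore
$V_t\le w/h$. A process started outside $Z^{\reg}$ avoids $Z$ during
some interval $(0,\varepsilon)$. Consequently
\[
\II(w/h)\setminus Z^{\reg}\subset\II(V_t).
\]
By Lemma \ref{lm3.1}(ii), it follows that $\theta_\mu\ge t$
$\nu_c$-a.e.\ on $\{k>t\}$. Hence $\theta_\mu\ge k$ $\nu_c$-a.e.

It remains to observe that $\theta_\mu=1$ q.e., and so $\nu_d$-a.e.
Indeed, $h(y)<\infty$ for q.e.\ $y$. If $h(y)=0$, then the positive
supermartingale $h(X)$ vanishes identically under $P_y$, and so does
$V_1(X)$. If $0<h(y)<\infty$, then $h(X_s)$ is bounded and bounded away
from zero for small $s$. In that case $y\in\II(V_1)$, apart from a polar
set of $y$, because $g(\cdot,c)$ is quasi-integrable for every integer
$c$.
\end{dow}

Since $\theta_\mu$ depends only on $\mu^+$, the theorem also shows that
\begin{equation}\label{eq3.1}
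\sigma\in\GG,\quad \sigma\le\mu^+\quad\Longrightarrow\quad
\sigma\le\theta_\mu\cdot\mu^+ .
\end{equation}

\section{Operators with regular Green function}\label{sec4}

In this section and the next, $g$ does not depend on $x$. Let $d$ be the
metric of $E$ and let $B(y,s)$ denote open balls. We make the following
assumption.

\begin{enumerate}
\item[(G)] There are numbers $0<\kappa<N$ with the following property.
For every compact $Q\subset E$ there exist $c_0\ge1$ and $s_0\in(0,1)$
such that for all $y\in Q$, $x\in E$ and $0<s\le s_0$,
\begin{enumerate}
\item[(G1)] $c_0^{-1}s^N\le m(B(y,s))\le c_0s^N$;
\item[(G2)] $r(y,x)\le c_0s^{-\kappa}$ if $d(x,y)\ge s$, and
$r(y,x)\ge c_0^{-1}s^{-\kappa}$ if $d(x,y)\le s$;
\item[(G3)] for every $\delta>0$ there is $\eta=\eta(\delta,Q)\in(0,1)$
such that $|r(y',x)-r(y,x)|\le\delta\,r(y,x)$ whenever $d(x,y)\ge s$ and
$d(y,y')\le\eta s$.
\end{enumerate}
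\end{enumerate}

For example, (G) holds with $\kappa=N-2$ for symmetric uniformly
elliptic divergence form operators with bounded measurable coefficients
on a bounded domain in $\BR^N$, $N\ge3$. There (G2) is the estimate of
\cite{LSW}, and (G3) follows from Harnack's inequality and the H\"older
estimate \cite{Mo}. The fractional Laplacian is treated in Section
\ref{sec5}.

Put $\gamma=N-\kappa$. For a positive measure $\xi$ and $s\ge0$ define
\[
H_\xi(y,s)=\int_E\min\{r(y,z),s^{-\kappa}\}\,\xi(dz),
\]
so that $H_\xi(y,0)=R\xi(y)$. This function is nonincreasing in $s$,
while $s^\kappa H_\xi(y,s)$ is nondecreasing.

\subsection{Estimates for potentials}

We fix a compact set $Q$ and use (G) on a compact neighbourhood of $Q$.
Constants may depend on $Q$. A radius is called small if it is below a
threshold depending only on $Q$ and on the parameters already chosen.
Summing over dyadic annuli, we get from (G1) and (G2) that
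\begin{equation}\label{eq4.1}
\int_{\{d(x,y)\le s\}}r(y,x)\,m(dx)\le Cs^\gamma
\end{equation}
for $y$ near $Q$ and small $s$. By (G1) we can also fix $a\in(0,1)$ such
that $m(B(y,as))\le m(B(y,s))/10$ for $y\in Q$ and small $s$.

\begin{lm}\label{lm4.1}
Let $\xi$ be a positive measure, let $y\in Q$ and let $s>0$ be small.

{\rm(i)} The mean value of $R\xi$ over $B(y,s)$ is at most
$CH_\xi(y,s)$.

{\rm(ii)} For each $\delta\in(0,1)$ there is $\eta'\in(0,1)$, depending
only on $\delta$ and $Q$, such that $R\xi\ge(1-\delta)H_\xi(y,s)$ on
$B(y,\eta's)$.
\end{lm}
\begin{dow}
It is enough to consider the unit mass at a point $z$.

(i) Let $\eta=\eta(1,Q)$. If $d(y,z)\ge s/\eta$, then the mean is at
most $2r(y,z)$ by (G3), and $r(y,z)\le c_0s^{-\kappa}$. Otherwise
$B(y,s)\subset B(z,2s/\eta)$. Then the mean is at most $Cs^{-\kappa}$ by
(\ref{eq4.1}), and $r(y,z)\ge C^{-1}s^{-\kappa}$.

(ii) Choose $c\in(0,1)$ with $c_0(2c)^\kappa\le1$, and put
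$\eta'=c\,\eta(\delta,Q)$. Let $x\in B(y,\eta's)$. If $d(y,z)\ge cs$,
then $r(x,z)\ge(1-\delta)r(y,z)$ by (G3). Otherwise $d(x,z)\le2cs$, and
$r(x,z)\ge s^{-\kappa}$ by (G2).
\end{dow}

Let $\xi\in\BM^+$. Cover $Q$ by finitely many small balls, each
containing a point where $R\xi$ is finite. Part (ii) then shows that
$H_\xi(\cdot,s)$ is bounded on $Q$ for every $s>0$. In particular,
$\xi(Q)<\infty$, and $H_\xi(y,\cdot)$ is continuous on $(0,\infty)$.

The next proposition is the main estimate of the paper.

\begin{stw}\label{stw4.1}
For every $\varepsilon\in(0,1)$ there are $K,s_*>0$ with the following
property. Let $\xi$ be a finite positive measure carried by $Q$, let
$\lambda>0$, and let $s:Q\to[0,s_*]$ be a Borel function such that
$H_\xi(y,s(y))\le\lambda$ for $\xi$-a.e.\ $y$. Then
\[
m\big(R\xi>(1+\varepsilon)\lambda\big)\le
\frac K\lambda\int_Qs(y)^\gamma\,\xi(dy).
\]
\end{stw}
\begin{dow}
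Choose $\delta\in(0,1/3)$ with
$(1+2\delta)/(1-3\delta)\le1+\varepsilon/2$. Put $\eta=\eta(\delta,Q)$
and
\[
Z=\{R\xi\le(1+2\delta)\lambda\}.
\]
This is a finely closed Borel set.

{\it Step 1.} We show that there is $K_1=K_1(\delta,Q)$ such that, for
$y\in Q$ and small $s>0$ with $H_\xi(y,s)\le\lambda$,
\begin{equation}\label{eq4.2}
\beta^Z_y(B(y,K_1s))\ge1-2\delta .
\end{equation}
Write $\beta=\beta^Z_y$. Let $L>1$ and $n\in\mathbb N$ be large numbers,
to be chosen depending only on $\delta$ and $Q$. Put $K_1=L^{2n}$ and
$\rho_j=L^{2j-1}s$. The shells
$B(y,L\rho_j)\setminus B(y,\rho_j/L)$, $1\le j\le n$, are disjoint.
Hence one of them, say $S=B(y,L\rho)\setminus B(y,\rho/L)$, satisfies
\[
H_{\one_S\xi}(y,s)\le2\lambda/n,\qquad\beta(S)\le2/n .
\]
Note that $\rho/L\ge s$. We apply Lemma \ref{lm4.1}(i) on $B(y,\rho)$ to
$\one_S\xi$ and to $\one_S\beta$. By Chebyshev's inequality, there is a
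set of positive measure of points $x\in B(y,\rho)\setminus B(y,a\rho)$
such that
\begin{equation}\label{eq4.3}
R(\one_S\xi)(x)\le C\lambda/n,\qquad
R(\one_S\beta)(x)\le C\rho^{-\kappa}/n ,
\end{equation}
where $C$ does not depend on $L$ or $n$. We fix such a point $x$ outside
the null set $Z\setminus Z^{\reg}$.

Let $L$ be large. If $d(y,z)\ge L\rho$, then (G3) and (G2) give
\begin{equation}\label{eq4.4}
r(x,z)\le(1+\delta)r(y,z),\qquad
r(y,z)\le c_0(L\rho)^{-\kappa}\le s^{-\kappa}.
\end{equation}
If $d(y,z)<\rho/L$, then (G3) at scale $a\rho$ and (G2) give
\begin{equation}\label{eq4.5}
\begin{aligned}
r(x,z)&\le(1+\delta)r(x,y)\le2c_0(a\rho)^{-\kappa}\\
&\le c_0^{-1}(\rho/L)^{-\kappa}\le\min\{r(y,z),s^{-\kappa}\}.
\end{aligned}
\end{equation}
From (\ref{eq4.3})--(\ref{eq4.5}) we obtain, for large $n$,
\[
R\xi(x)\le(1+\delta)H_\xi(y,s)+C\lambda/n\le(1+2\delta)\lambda .
\]
Thus $x\in Z$, and so $x\in Z^{\reg}$. By (\ref{eq2.1}),
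$R\beta(x)=r(x,y)$. Applying (\ref{eq4.3})--(\ref{eq4.5}) now to
$\beta$, we get
\[
r(x,y)\le(1+\delta)\,r(x,y)\,\beta(B(y,\rho/L))
+C\rho^{-\kappa}/n+2c_0(L\rho)^{-\kappa}.
\]
Since $c_0^{-1}\rho^{-\kappa}\le r(x,y)<\infty$, for large $L$ and $n$
the last two terms add up to at most $\delta r(x,y)$. Therefore
$\beta(B(y,\rho/L))\ge(1-\delta)/(1+\delta)$, which proves
(\ref{eq4.2}).

{\it Step 2.} Put $K_2=K_1/\eta$ and take $s_*$ small. Let
$H_\xi(y,s(y))\le\lambda$ and $d(x,y)>K_2s(y)$. By (G3) and
(\ref{eq4.2}),
\[
P_Zr(\cdot,y)(x)=R\beta^Z_y(x)\ge(1-\delta)(1-2\delta)r(x,y)
\ge(1-3\delta)r(x,y).
\]
If $s(y)=0$, here we use (\ref{eq4.2}) with a sufficiently small $s>0$.
Integrating with respect to $\xi(dy)$, we get for every $x\in E$
\[
\int_{\{y:\,d(x,y)>K_2s(y)\}}r(x,y)\,\xi(dy)
\le\frac{P_ZR\xi(x)}{1-3\delta}\le(1+\varepsilon/2)\lambda .
\]
It follows that on the set $\{R\xi>(1+\varepsilon)\lambda\}$ the
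function
\[
w(x)=\int_{\{y:\,d(x,y)\le K_2s(y)\}}r(x,y)\,\xi(dy)
\]
exceeds $\varepsilon\lambda/2$. By (\ref{eq4.1}),
$\int w\,dm\le CK_2^\gamma\int s(y)^\gamma\,\xi(dy)$. Chebyshev's
inequality completes the proof.
\end{dow}

\subsection{The integral test}

Let $\mu\in\BM$, $\nu=\mu^+$ and $H=H_\nu$. For $y\in\supp\nu$ we have
$0<H(y,s)<\infty$ for all $s>0$, and we put
\[
\Lambda_t(y)=\int_0^1\frac{g(tH(y,s))}{H(y,s)}\,s^{\gamma-1}\,ds .
\]

\begin{lm}\label{lm4.2}
Let $F\subset\supp\nu$ be a relatively compact Borel set on which
$\Lambda_t$ is bounded. Then
$g(t'R(\one_F\cdot\nu))\in L^1_{\rm loc}(E;m)$ for every $t'\in(0,t)$.
\end{lm}
\begin{dow}
Let $Q=\overline F$ and $\xi=\one_F\cdot\nu$. Choose
$\varepsilon\in(0,1)$ with $t'(1+\varepsilon)^2\le t$, and let $K$ and
$s_*<1$ be as in Proposition \ref{stw4.1}. Put
$\lambda_0=\sup_QH(\cdot,s_*)$, and for $j\ge1$ put
\[
\lambda_j=(1+\varepsilon)^j\lambda_0,\qquad
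s_j(y)=\inf\{s>0:H(y,s)\le\lambda_j\}\in[0,s_*].
\]
Then $H_\xi(y,s_j(y))\le\lambda_j$.

Let $q=(1+\varepsilon)^{-1/\kappa}$. If $s_j(y)>0$, then
$H(y,s_j(y))=\lambda_j$. Since $s^\kappa H(y,s)$ is nondecreasing,
\[
\lambda_j<H(y,s)<\lambda_{j+1},\qquad s\in(qs_j(y),s_j(y)).
\]
In particular these intervals are disjoint, and therefore
\[
\sum_{j\ge1}\frac{g(t\lambda_j)}{\lambda_j}\,s_j(y)^\gamma
\le\frac{(1+\varepsilon)\gamma}{1-q^\gamma}\,\Lambda_t(y).
\]
On $\{\lambda_{j+1}<R\xi\le\lambda_{j+2}\}$ we have
$g(t'R\xi)\le g(t\lambda_j)$. Hence, by Proposition \ref{stw4.1},
\begin{align*}
\int_{\{R\xi>\lambda_2\}}g(t'R\xi)\,dm
&\le\sum_{j\ge1}g(t\lambda_j)\,m(R\xi>\lambda_{j+1})\\
&\le K\int\sum_{j\ge1}\frac{g(t\lambda_j)}{\lambda_j}\,s_j^\gamma\,d\xi
\le C\int\Lambda_t\,d\xi<\infty .
\end{align*}
On the rest of $E$ the function $g(t'R\xi)$ is bounded.
\end{dow}

\begin{tw}\label{tw4.1}
Assume {\rm(G)}. Then for every $\mu\in\BM$,
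\[
\theta_\mu(y)=\sup\{t\in[0,1]:\Lambda_t(y)<\infty\}\quad
\mbox{for }\mu^+\mbox{-a.e. }y .
\]
\end{tw}
\begin{dow}
Let $F,t,t'$ be as in Lemma \ref{lm4.2}, with $t\le1$. We apply Lemma
\ref{lm3.3} with a relatively compact open set $U\supset F$. It shows
that $t'\one_F\cdot\nu$ is good, so $\theta_\mu\ge t'$ $\nu$-a.e.\ on
$F$ by (\ref{eq3.1}). The set $\{\Lambda_t<\infty\}$ is a countable
union of such sets $F$. This gives the inequality ``$\ge$''.

For the converse, let $y\in\supp\nu\cap\II(V_t)$ and $\delta\in(0,1)$.
It suffices to show that $\Lambda_{(1-\delta)t}(y)<\infty$. By Lemma
\ref{lm3.1}(i) there is a finely open Borel set $U\ni y$ with
$R(\one_UV_t)(y)<\infty$.

We first check that $Z=E\setminus U$ has density zero at $y$. The
measure $\beta=\beta^Z_y$ does not charge $y$. By dominated convergence,
$s^\kappa H_\beta(y,s)\to0$ as $s\to0$. On the other hand, by
(\ref{eq2.1}), $R\beta=r(\cdot,y)\ge c_0^{-1}s^{-\kappa}$ $m$-a.e.\ on
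$Z\cap B(y,s)$. Lemma \ref{lm4.1}(i) now gives
$m(Z\cap B(y,s))=o(s^N)$.

Let $\eta'$ be as in Lemma \ref{lm4.1}(ii), and put
\[
U(s)=\{x\in U:a\eta's\le d(x,y)<\eta's\}.
\]
We have $H(y,\eta's)\le(\eta')^{-\kappa}H(y,s)$. We combine this with
both parts of Lemma \ref{lm4.1}, Chebyshev's inequality and the density
estimate. For all sufficiently small $s$, we find a subset of $U(s)$ of
measure at least $m(B(y,\eta's))/2$ on which
\[
(1-\delta)H(y,s)\le h\le CH(y,s).
\]
Since $r(y,\cdot)\ge c_0^{-1}s^{-\kappa}$ on $U(s)$, it follows that
\[
\frac{g((1-\delta)tH(y,s))}{H(y,s)}\,s^\gamma
\le C\int_{U(s)}r(y,x)V_t(x)\,m(dx),
\]
with $C$ independent of $s$. We integrate this near zero with respect to
$ds/s$. For each $x$ the set $\{s:x\in U(s)\}$ has $ds/s$-measure at
most $\log(1/a)$. Hence the integral of the right-hand side is at most
$C\log(1/a)R(\one_UV_t)(y)<\infty$.
\end{dow}

\begin{wn}\label{wn4.1}
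Assume {\rm(G)}. A measure $\mu\in\BM^+$ is good if and only if it is
the limit of an increasing sequence of compactly supported positive
measures $\mu_n$ such that $g(R\mu_n)\in L^1_{\rm loc}(E;m)$.
\end{wn}
\begin{dow}
Such measures $\mu_n$ are good by Lemma \ref{lm3.3}. Hence
$\mu_n\le\mu^*$ for all $n$, and $\mu=\mu^*$.

Conversely, let $\mu$ be good. By Theorems \ref{tw3.1} and \ref{tw4.1},
$\Lambda_t<\infty$ $\mu$-a.e.\ for all $t<1$. Let $t_n=n/(n+1)$, and let
$Q_n$ be compact sets increasing to $E$. Choose Borel sets
$F_n\subset Q_n\cap\supp\mu$ such that
$\mu(Q_n\setminus F_n)\le2^{-n}$ and $\Lambda_{t_{n+1}}$ is bounded on
$F_n$. Let $\mu_n$ be the restriction of $t_n\mu$ to
$\bigcap_{j\ge n}F_j$. Then $\mu_n\nearrow\mu$, and Lemma \ref{lm4.2}
applies.
\end{dow}

\begin{uw}
For $A=\Delta$ and $g(u)=e^u-1$, V\'eron \cite{Ve} obtained an
increasing approximation by measures whose potentials lie in the
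exponential Orlicz space. This means that $e^{c_nR\mu_n}$ is integrable
for some $c_n>0$. In Corollary \ref{wn4.1} one has $c_n=1$. The
corollary is false for general Dirichlet operators (see Proposition
\ref{stw6.1}).
\end{uw}

\section{The fractional Laplacian and exponential
nonlinearities}\label{sec5}

Let $0<\alpha\le1$ and $N\ge2\alpha$. Let $D\subset\BR^N$ be an open
set, assumed bounded if $N=2\alpha$. We take for $A$ the operator
$-(-\Delta)^\alpha$ on $D$ with zero exterior condition, and for $m$ the
Lebesgue measure. In the omitted case $N<2\alpha$ there are no nonempty
polar sets, so every measure is good. We define $W$ by (\ref{eq1.5})
with
\[
b=\frac{2\,\Gamma(N/2-\alpha+1)}{4^\alpha\pi^{N/2}\Gamma(\alpha)},
\qquad 0<\rho_y<\dist(y,\BR^N\setminus D).
\]

\begin{tw}\label{tw5.1}
For every $\mu\in\BM$ the reduced measure is given by
{\rm(\ref{eq1.2})} and {\rm(\ref{eq1.4})}.
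\end{tw}
\begin{dow}
Let $y\in\supp\nu$. The supremum in (\ref{eq1.4}) does not change if $s$
is multiplied by a constant. Nor does it change if $W(y,\cdot)$ is
replaced by a positive nonincreasing function which differs from it by
$O(1)$ as $s\to0$. Indeed, either both functions are bounded and both
suprema equal $1$, or the ratio of the functions tends to $1$. For the
same reason, (\ref{eq1.3}) does not change if $h$ is replaced by a
finely continuous function which is positive at $y$ and differs from $h$
by $O(1)$ near $y$.

Suppose first that $\kappa:=N-2\alpha>0$. The Riesz kernel is
$c|y-z|^{-\kappa}$ with $c=b/\kappa$ (see \cite{La}), and
\[
0\le c|y-z|^{-\kappa}-r(y,z)\le c\,\dist(y,\BR^N\setminus D)^{-\kappa}.
\]
This gives (G2), and (G1) is obvious. If $|x-y|\ge s$, then the
nonnegative function $r(\cdot,x)$ is represented in $B(y,s/2)$ by the
Poisson kernel of $(-\Delta)^\alpha$ for that ball. The explicit form of
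this kernel gives (G3). By Fubini's theorem,
\[
H(y,c^{-1/\kappa}s)=\int_{B(y,\rho_y)}c\,(|y-z|\vee s)^{-\kappa}\,
\nu(dz)+O(1)=W(y,s)+O(1).
\]
Since $\gamma=2\alpha$, the assertion follows from Theorems \ref{tw3.1}
and \ref{tw4.1}.

Now let $N=2\alpha$, so that $N\in\{1,2\}$. We argue by adding a
variable. Locally in $D\times D$ we have $r(x,z)=b\log(1/|x-z|)+O(1)$.
Let $B_0$ be an open ball with closure in $D$, and let
$\nu_0=\one_{B_0}\cdot\nu$. The function $R(\nu-\nu_0)$ is harmonic for
$A$ in $B_0$, and so it is locally bounded there.

Consider $-(-\Delta)^\alpha$ on $\BR^{N+1}$ and the finite measure
$\tilde\nu=\nu_0\otimes\one_{(-1,1)}(\tau)\,d\tau$. For this operator
$\kappa=1$, $\gamma=2\alpha$, and the Green function is
$\frac b2|\cdot|^{-1}$. For bounded $\ell,s\ge0$ and locally uniformly
in $\tau\in(-1,1)$,
\[
\int_{-1}^1\min\Big\{\frac{b/2}{\sqrt{\ell^2+(\tau-\tau')^2}},
\frac1s\Big\}\,d\tau'=b\log\frac1{\ell\vee s}+O(1).
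\]
Hence, locally in $B_0\times(-1,1)$, the potential $\tilde h$ of
$\tilde\nu$ satisfies $\tilde h(x,\tau)=h(x)+O(1)$. Moreover,
$H_{\tilde\nu}((y,\tau),s)=W(y,s)+O(1)$ as $s\to0$.

Until they leave $D$, the first $N$ coordinates of the process in
$\BR^{N+1}$ have the law of $X$. Therefore (\ref{eq1.3}) gives
$\theta_{\tilde\nu}(y,\tau)=\theta_\mu(y)$ for $y\in B_0\cap\supp\nu$
and $|\tau|<1$. Theorem \ref{tw4.1} for $\tilde\nu$ and Fubini's theorem
now yield (\ref{eq1.4}) $\nu$-a.e.\ in $B_0$. Countably many such balls
cover $D$.
\end{dow}

\begin{wn}\label{wn5.1}
Let $q>0$ and $g(u)=e^{u^q}-1$ for $u\ge0$. Then
\[
\mu^*=\min\Big\{1,\frac{(2\alpha)^{1/q}}{\ell}\Big\}\cdot\mu^+-\mu^-,
\qquad
\ell(y)=\limsup_{s\to0}\frac{W(y,s)}{(\log(1/s))^{1/q}} .
\]
In particular, {\rm(\ref{eq1.6})} holds for $\alpha=q=1$, and in that
case $\mu$ is good if and only if $\Theta\le4\pi$ $\mu^+$-a.e.
\end{wn}
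\begin{dow}
Let $y\in\supp\nu$ and $t>0$. If $(t\ell(y))^q<2\alpha$, then the
integrand in (\ref{eq1.4}) is $O(s^{\varepsilon-1})$ for some
$\varepsilon>0$.

If $(t\ell(y))^q>2\alpha$, there are $t'<t$ and $s_n\to0$ such that
$(t'W(y,s_n))^q\ge2\alpha\log(1/s_n)$. For large $w$ we have
$g(tw)/w\ge e^{(t'w)^q}$. Since $W(y,\cdot)$ is nonincreasing, for large
$n$ the integrand is at least $s_n^{-2\alpha}s^{2\alpha-1}$ on
$(s_n/2,s_n)$. Hence the integral diverges.

Finally, for $\alpha=1$ we have $b=1/(2\pi\omega_{N-2})$. Thus
$\ell=\Theta/(2\pi)$ when $\alpha=q=1$.
\end{dow}

\begin{uw}
For $N=2$ we have $\Theta(y)=\mu^+(\{y\})$, and we recover the theorem
of V\'azquez \cite{Va}. A finite positive measure
$\mu\le4\pi\mathcal H^{N-2}$ has upper $(N-2)$-density at most $4\pi$
$\mu$-a.e. Since $\Theta$ does not exceed the upper density, we recover
the existence theorem of \cite{BLOP}. For $-\Delta u+e^{u^2}-1=\mu\ge0$
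in the plane, the necessary and sufficient condition is
\[
\limsup_{s\to0}\frac1{\sqrt{\log(1/s)}}\int_s^{\rho_y}
\mu(B(y,\rho))\,\frac{d\rho}\rho\le2\sqrt2\,\pi
\quad\mbox{for }\mu\mbox{-a.e. }y .
\]
\end{uw}

\section{Equations with polynomial nonlinearity}\label{sec6}

We return to the general operator of Section \ref{sec2}. Let
$g(u)=(u^+)^p$ with $p>1$, and let $p'=p/(p-1)$. The capacity of
\cite{K1} is equivalent to
\[
\Capa_{A,p'}(Z)=\inf\{\|\phi\|^{p'}_{L^{p'}(E;m)}:\phi\ge0,\
R_1\phi\ge1\mbox{ on }Z\}.
\]
Its null sets are the subsets of the sets $\{R_1\phi=\infty\}$ with
$0\le\phi\in L^{p'}(E;m)$. These sets are defined by the divergence of
an expectation. The next theorem shows that solvability is governed by
almost sure divergence instead.

\begin{tw}\label{tw6.1}
A measure $\mu\in\BM$ is good if and only if
$\mu^+(E\setminus\II(\phi))=0$ for every nonnegative
$\phi\in L^{p'}(E;m)$.
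\end{tw}
\begin{dow}
If $0\le\phi\in L^{p'}(E;m)$, then $R_1\phi<\infty$ q.e. Hence $\phi$ is
quasi-integrable and $E\setminus\II(\phi)$ is polar. By Theorem
\ref{tw3.1}, $\theta_\mu$ is the indicator of $\II(V_1)$, where
$V_1=h^p/h$. It does not change if $g$ is multiplied by a positive
constant.

Suppose that $\mu$ is good. On $\{0<h<\infty\}$ we have
$\phi\le V_1+\phi^{p'}/h$. The measure $\nu$ is carried by $\II(V_1)$,
and by Lemma \ref{lm3.1}(ii) also by $\II(\phi^{p'}/h)$. Lemma
\ref{lm3.2} with $\nu_1=\nu$ and $\nu_2=0$ shows that $\nu_c$-a.e.\
point is not regular for $\{h=0\}$. Therefore $\nu_c$ is carried by
$\II(\phi)$. So is $\nu_d$, because $E\setminus\II(\phi)$ is polar.

Now suppose that $\mu$ is not good. Choose a finite measure
$0\le\sigma\le\nu$, $\sigma\ne0$, carried by the polar set
$\{\theta_\mu=0\}$. By (\ref{eq3.1}), the reduced measure of $\sigma$ is
zero for each of the nonlinearities $2^{-k}g$. Let
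$0<\psi\in L^1(E;m)$ with $R\psi\le1$. By (K5), (K6) and dominated
convergence, there are $n_k$ such that the solution $u_k\ge0$ of
\[
-Au_k+\min\{2^{-k}u_k^p,n_k\psi\}=\sigma
\]
satisfies $\int u_k\psi\,dm\le2^{-k}$. Put
$\phi_k=\min\{2^{-k}u_k^p,n_k\psi\}/u_k$. Then
$\phi_k^{p'-1}\le2^{-k(p'-1)}u_k$, so by (K5),
\[
\int\phi_k^{p'}\,dm\le2^{-k(p'-1)}\int\phi_ku_k\,dm
\le2^{-k(p'-1)}\sigma(E).
\]
Hence $\phi=\sum_k\phi_k\in L^{p'}(E;m)$. We modify the $\phi_k$ on a
null set so that $\phi$ is finite everywhere.

Let $\sigma'=\one_{\II(\phi)}\cdot\sigma$. By Theorem \ref{tw3.1}
applied to the nonlinearity $\phi(x)u^+$, there is a solution $v\ge0$ of
$-Av+\phi v^+=\sigma'$. Since $-Au_k+\phi_ku_k^+=\sigma$, (K5) gives
$v\le u_k$ for all $k$. Thus $v=0$ $m$-a.e., so $R\sigma'=0$. By (K4),
$\sigma'=0$. Consequently
$\mu^+(E\setminus\II(\phi))\ge\sigma(E)>0$.
\end{dow}

Since $E\setminus\II(\phi)\subset\{R_1\phi=\infty\}$, Theorem
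\ref{tw6.1} contains the sufficiency part of \cite[Corollary 7.7]{K1}.
The necessity part does not hold in general.

\begin{stw}\label{stw6.1}
There are an operator $A$ as in Section \ref{sec2} and a point $0\in E$
with the following properties. The Dirac measure $\delta_0$ is good for
$g(u)=(u^+)^2$, but $\Capa_{A,2}(\{0\})=0$ and
$R\delta_0\notin L^2_{\rm loc}(E;m)$.
\end{stw}
\begin{dow}
Let $E$ be the open unit ball of $\BR^3$, and let $G$ be the Green
function of $-\Delta$ on $E$. For $k\ge1$ let $B_k$ be the closed ball
with centre $(2^{-k},0,0)$ and radius $2^{-k-2}k^{-2}$. These balls are
disjoint. Put
\[
w=1+\sum_{k\ge1}4^{-k}|B_k|^{-1}\one_{B_k},\qquad m=w\,dx .
\]
Then $\int_E w^2\,dx\le C+C\sum_k2^{-k}k^6<\infty$. It follows that
$\int_E G(\cdot,y)w(y)\,dy$ is bounded and that
$H^1_0(E)\subset L^2(E;m)$. The form $\int|\nabla u|^2dx$ with domain
$H^1_0(E)$ is therefore a transient regular Dirichlet form on
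$L^2(E;m)$. Its generator is $A=w^{-1}\Delta$. Its process is killed
Brownian motion, time changed by means of $w$, and $r=G$. The fine
topology is the classical one.

Since $\sum_kk^{-2}<\infty$, Wiener's test shows that
$U=E\setminus\bigcup_kB_k$ is finely open. We have $0\in U$ and
\[
\int_UG(0,x)^2\,m(dx)\le\int_EG(0,x)^2\,dx<\infty .
\]
By Lemma \ref{lm3.3}, $\delta_0$ is good.

On the other hand, $\int_{B_k}G(0,\cdot)^2\,dm\ge c>0$ for all $k$, so
$R\delta_0\notin L^2_{\rm loc}(E;m)$. The kernel $r$ is symmetric and
$R1$ is bounded, so $R$ is a bounded operator on $L^2(E;m)$. The
resolvent identity $R\delta_0=R_1\delta_0+R(R_1\delta_0)$ then implies
that $R_1\delta_0\notin L^2(E;m)$. Hence
$R_1\phi(0)=\int\phi\,R_1\delta_0\,dm$ is unbounded on the nonnegative
part of the unit ball of $L^2(E;m)$. This means that
$\Capa_{A,2}(\{0\})=0$.
\end{dow}

\begin{uw}
The proof of \cite[Corollary 7.7]{K1} assumes that the test functions
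for a set of zero capacity can be chosen uniformly bounded. Proposition
\ref{stw6.1} shows that this is not always possible.

Under (G) the conclusion of that corollary is correct. Indeed, let $\mu$
be good, and let $\mu_n\nearrow\mu^+$ be as in Corollary \ref{wn4.1}.
The function $R_1\mu_n$ is integrable and locally in $L^p$. By (G2), it
is bounded outside a compact set. Hence $R_1\mu_n\in L^p(E;m)$, and
$(R_1\phi,\mu_n)<\infty$ for all $0\le\phi\in L^{p'}(E;m)$. Thus
$\mu^+\ll\Capa_{A,p'}$.
\end{uw}

\end{document}
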